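\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathcal F}
\newcommand{\hF}{\widehat{\mathcal F}}
\newcommand{\hX}{\widehat X}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Fol}{Fol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Foliations of maximal index on rational homogeneous varieties}
\author{Claude}
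\date{Autonomous unpublished manuscript}

\begin{abstract}
For every rational homogeneous variety of Picard number one and every $r$, we determine the most positive anticanonical class of a foliation of rank $r$. On the varieties of classical type and on the adjoint varieties, we prove that a Fano foliation of smallest rank for its index is induced by a linear projection, in every case but one. The exception is index $5$ on the adjoint variety of $E_8$, which carries a non-linear Legendrian foliation of rank $28$. The proofs degenerate a foliation to a Borel-invariant one and show that the linear first integrals of the limit persist.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A foliation $\F$ of rank $r$ on an $n$-dimensional complex projective manifold $X$ is a saturated involutive subsheaf $T_\F\subset T_X$ of rank $r$. We assume $0<r<n$ and write $q=n-r$ for the codimension. Suppose that $\operatorname{Pic}X=\mathbb Z\cdot\OO_X(1)$ with $\OO_X(1)$ ample. The \emph{indices} $\iota_X$ and $\iota_\F$ are defined by $\det T_X=\OO_X(\iota_X)$ and $\det T_\F=\OO_X(\iota_\F)$. The foliation is then given by a $q$-form with values in $\OO_X(\ell)$, where $\ell=\iota_X-\iota_\F$. The foliations with fixed $q$ and $\ell$ form a quasi-projective variety
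\[
\Fol(X,q,\ell)\subset\PP H^0(X,\Omega^q_X(\ell)).
\]
The first two questions about these spaces are how large $\iota_\F$ can be, and which foliations attain the maximum.

On $\PP^n$ one has $\iota_\F\le r$, with equality exactly for linear projections. The next values of the index are treated in \cite{Jou,CLN,LPT}, and Araujo and Druel \cite{AD} developed the general theory of Fano foliations, those with $\iota_\F>0$.

Now let $X$ be a \emph{generalized Grassmannian}, that is, a rational homogeneous variety of Picard number one. Benedetti, Faenzi and Muniz \cite{BFM} showed that on several such varieties the codimension-one foliations of largest index are pencils of hyperplane sections. Kuster \cite{Kus} proved this for adjoint varieties, and asked when a foliation of smallest degree comes from a degree-zero foliation of the ambient projective space. Benedetti, Kuster and Muniz \cite{BKM} proved it for all cominuscule Grassmannians. For those varieties they also computed the least $\ell$ with $H^0(\Omega_X^q(\ell))\ne0$, and constructed foliations with this twist for certain $q$. They point out that outside the cominuscule case the least twist need not be realized by a foliation, as the contact form shows.

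We treat foliations of arbitrary codimension on arbitrary generalized Grassmannians.

\begin{definition}
Let $m_X(r)$ be the largest index of a foliation of rank $r$ on $X$. A foliation of rank $r$ and index $m_X(r)$ is \emph{optimal}. For $i\geq1$, let $r_X(i)$ be the smallest rank of a foliation of index at least $i$. A foliation of index $i\ge1$ and rank $r_X(i)$ is \emph{extremal}.
\end{definition}

Let $X$ correspond to a simple root $\alpha$ of a simple group $G$. The \emph{level} of a root is its coefficient of $\alpha$, and $\Psi$ is the set of roots of positive level. A subset $H\subset\Psi$ is \emph{admissible} if it contains every root $\gamma+\delta$ where $\gamma\in H$ and $\delta$ is either in $H$ or positive of level zero. A root $\gamma\in\Psi\setminus\{\alpha\}$ is \emph{tangent} if its $\alpha$-string contains a root of level zero. Put
\[
t(H)=\#\{\gamma\in H \text{ tangent}\},\qquad
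\inv(H)=\#\{(\gamma,\gamma')\in H\times(\Psi\setminus H):\gamma'-\gamma\in\mathbb Z_{>0}\,\alpha\}.
\]

\begin{theorem}\label{T:A}
Let $X$ be a generalized Grassmannian.
\begin{enumerate}
\item $m_X(r)$ is the maximum of $t(H)-\inv(H)$ over admissible sets with $|H|=r$. It grows by steps of $0$ or $1$, up to $m_X(n-1)=\iota_X-2$. In particular, extremal foliations are optimal, and they exist for $1\le i\le\iota_X-2$.
\item The space of optimal foliations of rank $r$ is projective.
\item An optimal foliation of positive index contains an algebraically integrable foliation of the same index with rationally connected leaves. An extremal foliation is itself algebraically integrable with rationally connected leaves.
\end{enumerate}
\end{theorem}

We solve this maximization problem for the classical groups in Proposition~\ref{P:classical}. For instance, on the adjoint variety $\OG(2,s)$ with $s\ge8$ one finds $r_X(i)=2i+3$ for $i\le s-6$. For the exceptional adjoint varieties the answer is as follows.

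\begin{theorem}\label{T:table}
On the exceptional adjoint varieties, the ranks $r_X(1),r_X(2),\dots$ are:
\[
\begin{array}{c|c|l}
G&n&r_X(1),\ r_X(2),\ \dots\\ \hline
G_2&5&4\\
F_4&15&6,\ 9,\ 10,\ 12,\ 13,\ 14\\
E_6&21&7,\ 10,\ 11,\ 14,\ 15,\ 17,\dots,20\\
E_7&33&9,\ 13,\ 15,\ 16,\ 17,\ 21,\ 23,\ 24,\ 25,\ 27,\dots,32\\
E_8&57&13,\ 19,\ 23,\ 26,\ 28,\ 29,\ 32,\ 34,\ 35,\ 37,\ 38,\ 39,\ 41,\dots,45,\ 47,\dots,56
\end{array}
\]
\end{theorem}

Call $\F$ \emph{linear} if it is induced by the rational map given by a linear subsystem of $|\OO_X(1)|$. Equivalently, $\F$ is the restriction of a degree-zero foliation of codimension $q$ under the minimal embedding. Our main result answers Kuster's question for extremal foliations of any codimension.

\begin{theorem}\label{T:main}
Let $X$ be a generalized Grassmannian of a classical group, or the adjoint variety of an exceptional group. Then every extremal foliation on $X$ is linear, unless $X$ is the adjoint variety of $E_8$ and the index is $5$. In that case there is an extremal foliation which is Legendrian and not linear.
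\end{theorem}

In codimension one this is the theorem on pencils quoted above. We also obtain the following descriptions of spaces of foliations.

\begin{corollary}\label{C:irr}
The following spaces of optimal foliations are irreducible.
\begin{enumerate}
\item $\Fol(X,q,q+1)$, for $X$ adjoint of type $F_4,E_6,E_7,E_8$ and $q\le3,4,6,10$ respectively. It consists of the linear projections $X\dashrightarrow\PP^q$.
\item $\Fol(\OG(2,s),2\ell-4,\ell)$, for $s\ge9$ and $4\le\ell\le s-4$. It consists of the maps to $\Gr(2,\ell)$ induced by linear maps $\CC^s\to\CC^\ell$.
\end{enumerate}
\end{corollary}

Below rank $r_X(1)$, the optimal foliations are those with trivial canonical class.

\begin{theorem}\label{T:small}
Let $X$ be adjoint of type $F_4,E_6,E_7,E_8$ and let $r\le4,5,7,11$ respectively. Every foliation of rank $r$ with trivial canonical class has trivial tangent sheaf. It is therefore generated by an $r$-dimensional Lie subalgebra of $\g$.
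\end{theorem}

Two things remain open. Theorem~\ref{T:main} omits nineteen generalized Grassmannians of exceptional type. And for optimal foliations of positive index that are not extremal, we prove nothing beyond Theorem~\ref{T:A}.

Section~\ref{S:fol} gives a criterion for first integrals to persist under deformation. That such persistence is governed by the exactness of closed forms along the leaves is an old idea, going back to Ilyashenko \cite{Ily}. See \cite{CPV} for stability theorems in higher codimension on $\PP^n$. Section~\ref{S:hom} describes the Borel-invariant foliations and proves Theorem~\ref{T:A}. Section~\ref{S:class} verifies the criterion for classical groups. Section~\ref{S:adj} treats the exceptional adjoint varieties, where the criterion has to be enlarged to include the contact form.

\section{Foliations and their lifts to the cone}\label{S:fol}

From now on $X$ is a generalized Grassmannian over $\CC$. Put $R_k=H^0(X,\OO_X(k))$, $V=R_1$ and $R=\bigoplus R_k$. The ring $R$ is factorial. Let $\hX=\operatorname{Spec}R$ be the affine cone and $\mathbf e$ its Euler field. Let $A^p_k$ be the finite-dimensional space of $p$-forms of weight $k$ on $\hX\setminus0$.

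\subsection{The lifted foliation}
Let $\mathcal P(q,\ell)\subset\PP H^0(\Omega^q_X(\ell))$ be the closed set of locally decomposable integrable forms. Its open subset of forms without divisorial zeros is $\Fol(X,q,\ell)$. It is empty unless $\ell>0$.

View the form $\omega$ defining $\F$ as an element of $A^q_\ell$ with $i_{\mathbf e}\omega=0$. As on projective space \cite{Jou,LPT}, consider
\[
\Omega=d\omega,\qquad i_{\mathbf e}\Omega=\ell\,\omega .
\]
Where $\omega\neq0$, integrability gives locally $\Omega=\lambda\wedge\omega$. So $\Omega$ is closed, locally decomposable and has no divisorial zeros. It defines a foliation $\hF$ of rank $r$ on $\hX\setminus0$, whose tangent sheaf is the pull-back of $T_\F$.

Let $M_k(\omega)$ be the space of sections of $T_{\hF}^\vee$ of weight $k$, and let $Z_k(\omega)$ be the subspace of those closed along the leaves. Let $W(\omega)\subset V$ be the kernel of $d\colon V\to Z_1(\omega)$, the space of \emph{linear first integrals}. A space of $1$-forms vanishing on $\hF$ has \emph{full rank} if it has rank $q+1$ at some point. We use the same term for functions, through their differentials. If $W(\omega)$ has full rank, then $\F$ is linear.

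\subsection{Persistence of first integrals}

\begin{lemma}\label{L:persist}
Consider one of the families of maps $R_k\to Z_k(\omega)$, or $E\to M_1(\omega)$ for a fixed subspace $E\subset A^1_1$. If the map is surjective at $[\omega_0]\in\Fol(X,q,\ell)$, then its kernels form a vector bundle near $[\omega_0]$.
\end{lemma}

\begin{proof}
By $\beta\mapsto\beta\wedge\Omega$ and Hartogs' theorem, $M_k(\omega)$ is the space of $\eta\in A^{q+2}_{\ell+k}$ divisible by $\Omega$ at a general point. This means that $i_\xi\Omega\wedge\eta=0$ for every $q$-vector $\xi$ at every point. The subspace $Z_k(\omega)$ is cut out by $d\eta=0$. These are linear equations in $\eta$ that depend algebraically on $\omega$. So the dimension of the target is upper semicontinuous, while the rank of the map is lower semicontinuous. They agree at $\omega_0$, hence the rank is constant nearby.
\end{proof}

Having full rank is an open condition on the fibres of such a bundle, which gives the following.

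\begin{corollary}\label{C:persist}
Suppose that $V\to Z_1(\omega_0)$ is surjective and that $W(\omega_0)$ has full rank. Then every foliation near $[\omega_0]$ is linear. So is every foliation whose $G$-orbit has $[\omega_0]$ in its closure.
\end{corollary}

\section{Rational homogeneous varieties}\label{S:hom}

Fix a Borel subgroup $B\subset G$, a maximal torus in it, and root vectors $e_\gamma\in\g$. Write $X=G/P$ with $P$ containing the opposite Borel subgroup. Let $o$ be the base point and $\hat o\in\hX$ a point above it. Put $\mathfrak n=\bigoplus_{\gamma\in\Psi}\CC e_\gamma$ and $N=\exp\mathfrak n$. If $z_0\in V$ is a highest weight vector, then $D=\{z_0=0\}$ is a prime divisor and $N$ acts simply transitively on $X\setminus D$.

We write $\gamma\le\delta$ if $\delta-\gamma$ is a sum of simple roots. For positive roots, one can then pass from $\gamma$ to $\delta$ through roots, adding one simple root at a time. An upper subset of $\Psi$ is called an \emph{ideal}. Ideals are admissible. The only admissible set containing $\alpha$ is $\Psi$.

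If $\alpha$ is an end node with neighbour $\alpha'$, then $X$ has exactly one $B$-orbit in each of the codimensions $0,1,2$. They pass through $o$, $s_\alpha o$ and $y=s_{\alpha'}s_\alpha o$. In that case
\begin{equation}\label{E:codim3}
\text{a closed $B$-stable subset not containing $y$ has codimension at least $3$.}
\end{equation}

\subsection{Borel-invariant foliations}
On $X\setminus D\cong N$, a $B$-invariant foliation is left-invariant. It is thus given by a subalgebra $\mathfrak h\subset\mathfrak n$ stable under $B\cap P$. These subalgebras are exactly the spaces $\bigoplus_{\gamma\in H}\CC e_\gamma$ with $H$ admissible. Denote the foliation by $\F_H$ and its form by $\omega_H$.

On $\{z_0\ne0\}\cong N\times\CC^*$ we have $\omega_H=z_0^\ell\,\omega_N$ with $\omega_N$ left-invariant. The form $\omega_N$ is closed, because $\mathfrak h$ acts on $\mathfrak n/\mathfrak h$ with trace zero. So $\hF_H$ is the $N\times\CC^*$-invariant foliation with tangent space $\mathfrak h\cdot\hat o$ at $\hat o$. If $\mathfrak a$ is a $B$-stable sum of positive root spaces with $\mathfrak a\cap\mathfrak n=\mathfrak h$, then the vector fields in $\mathfrak a$ span $\hF_H$ on $\{z_0\neq0\}$. When $H$ is an ideal, one may take $\mathfrak a=\mathfrak h$.

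\begin{proposition}\label{P:index}
For $H\neq\Psi$ admissible, the index of $\F_H$ is $\iota(H):=t(H)-\inv(H)$.
\end{proposition}

\begin{proof}
Let $C$ be the closure of $\{\exp(ue_\alpha)o: u\in\CC\}$. It is a line, and it meets only the $B$-orbits of codimension $0$ and $1$. So $\F_H$ is regular along $C$, and its index is $\deg T_{\F_H}|_C$.

Under the subtorus that fixes $C$ pointwise, $T_X|_C$ and $T_{\F_H}|_C$ split into summands indexed by the $\alpha$-strings meeting $\Psi$. The string of $\alpha$ contributes nothing, as $\alpha\notin H$. Let $\Sigma$ be another string and $\g_\Sigma$ the corresponding irreducible $\mathfrak{sl}_2$-module. For $I\subset\Sigma$, the subspaces $\exp(u\operatorname{ad}e_\alpha)\g_I$ form a subbundle of $\g_\Sigma\otimes\OO_C$. Their Pl\"ucker vector is a polynomial in $u$ whose leading term is the wedge product of the $|I|$ highest weight vectors. So the degree of this subbundle is
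\[
-\#\{(\gamma,\gamma')\in I\times(\Sigma\setminus I):\gamma<\gamma'\}.
\]
If $\Sigma\subset\Psi$, the summand of $T_X|_C$ is $\g_\Sigma\otimes\OO_C$, and we take $I=H\cap\Sigma$. Otherwise the lowest root $\beta$ of $\Sigma$ has level zero, and the summand is the quotient by the subbundle for $\{\beta\}$, of degree $1-|\Sigma|$. We then take $I=(H\cap\Sigma)\cup\{\beta\}$. There are $|\Sigma|-1-|H\cap\Sigma|$ pairs with $\gamma=\beta$. So the degree in the quotient is $|H\cap\Sigma|$ minus the number of pairs with $\gamma\in H$. Summing over all strings gives the formula.
\end{proof}

\subsection{Proof of Theorem \ref{T:A}}
(1) Let $[\omega]\in\Fol(X,q,\ell)$ define $\F$. By Borel's fixed point theorem, the closure of $B\cdot[\omega]$ in $\mathcal P(q,\ell)$ contains a fixed point. Its divisor of zeros is $B$-stable, so this point is $[z_0^k\omega_H]$ with $k\ge0$ and $|H|=r$. Hence $\iota(H)=\iota_\F+k$, which proves the formula for $m_X(r)$.

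Order $\Psi$ by level first and by height second. Adding to $H$ a largest element of $\Psi\setminus H$ preserves admissibility and creates no pair counted by $\inv$. The same holds for removing a smallest element of $H$. So $m_X(r)\le m_X(r+1)\le m_X(r)+1$, with $m_X(0)=0$. For $r=n-1$ the only admissible set is $\Psi\setminus\{\alpha\}$, and its index is $\iota_X-2$.

(2) If $\iota_X-\ell=m_X(r)$, no element of $\mathcal P(q,\ell)$ has divisorial zeros. So $\Fol(X,q,\ell)=\mathcal P(q,\ell)$.

(3) Let $\mathcal G\subset T_\F$ be the largest term of the Harder--Narasimhan filtration whose slopes are all positive. It is involutive, since $\mu_{\min}(\wedge^2\mathcal G)>0\ge\mu_{\max}(T_\F/\mathcal G)$. A foliation with $\mu_{\min}>0$ is algebraically integrable with rationally connected leaves \cite{BM,CP}. We have $\iota_{\mathcal G}\ge\iota_\F$, and equality holds because $m_X$ is non-decreasing. If $\F$ is extremal, then $\mathcal G=T_\F$. This use of minimality is as in \cite[\S2.2]{BKM}. \qed

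\medskip
We record two consequences of the proof. Call $H$ \emph{extremal} if $\F_H$ is.
\begin{align}
&\text{The orbit closure of an optimal foliation contains some $\F_H$ of the same index.}\label{E:deg}\\
&\text{An extremal foliation satisfies $H^0(X,T_\F^\vee)=0$.}\label{E:noforms}
\end{align}

\section{Foliations on classical Grassmannians}\label{S:class}

\subsection{Exactness of closed forms along the leaves}
Let $H$ be an ideal and $J=\Psi\setminus H$. Let $W\subset W(\omega_H)$ be a subspace containing $z_0$, and let $S\subset R$ be the subalgebra it generates. Put $f\colon\hX\to\widehat Y=\operatorname{Spec}S$, $\widehat D=\operatorname{Spec}R/z_0$ and $\widehat E=\operatorname{Spec}S/z_0$. We call $J$ \emph{good} if $W$ can be chosen so that:
\begin{enumerate}
\item[(a)] $R[1/z_0]$ is a polynomial ring in $|H|$ variables over $S[1/z_0]$;
\item[(b)] $\widehat E$ is a normal variety;
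\item[(c)] $\widehat D\to\widehat E$ has irreducible general fibre, and is surjective outside codimension two in $\widehat E$.
\end{enumerate}

\begin{lemma}\label{L:good}
If $J$ is good, then $W(\omega_H)$ has full rank and $R_k\to Z_k(\omega_H)$ is surjective for all $k$.
\end{lemma}

\begin{proof}
By (a), $\hF_H$ is given by the fibres of $f$, so $W$ has full rank. By (a) and the Poincar\'e lemma, any $\beta\in Z_k(\omega_H)$ equals $d(g/z_0^j)$ along the leaves, with $g\in R_{j+k}$. Take $j\geq0$ minimal and suppose that $j>0$.

Along the leaves, $dg=z_0^j\beta$ vanishes on $\widehat D$. At a general point of $\widehat D$ the map $f$ is a submersion, since $\widehat D\to\widehat E$ is one and $z_0$ is a local coordinate on both sides. So $g$ is constant on the general fibre of $\widehat D\to\widehat E$. That is, $g|_{\widehat D}=f^*u$ for a rational function $u$ on $\widehat E$.

By (c), a general point of a polar divisor of $u$ would lie in the image of $\widehat D$, contradicting $g\cdot f^*(1/u)=1$. So $u$ is regular by (b), and it lifts to $\tilde u\in S_{j+k}$. Then $g-\tilde u$ is divisible by $z_0$, which contradicts the minimality of $j$.
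\end{proof}

\begin{example}[Standard projections]\label{E:std}
Let $\Delta'$ be a connected subdiagram containing $\alpha$. Let $G'\subset G$ be the corresponding subgroup, $X'=G'o$, and $\Psi'\subset\Psi$ the set of roots supported on $\Delta'$. Let $U'\subset B$ be the unipotent radical of the parabolic subgroup with Levi type $\Delta'$.

For $J=\Psi'$ take $W=V^{U'}\cong H^0(X',\OO(1))$. Then $f$ is a retraction of $\hX$ onto $\widehat Y=\hX'$. Over $\{z_0\neq0\}$ it is the projection $N\times\CC^*\to(N\cap G')\times\CC^*$. By $G'$-equivariance, all its fibres outside the vertex are $U'$-orbits, isomorphic to the same affine space. Finally, $\widehat E$ is the cone over a Schubert variety, hence normal \cite[Chapter 3]{BK}. So $\Psi'$ is good. For the same reasons, a subset of $\Psi'$ that is good for $X'$ is good for $X$.
\end{example}

In the cominuscule case, projections of this kind appear in \cite{BKM}. By Corollary~\ref{C:persist}, their small deformations are linear on every generalized Grassmannian.

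\begin{example}[Cones]\label{E:cone}
Keep this notation. Suppose that $\alpha$ is an end node of $\Delta'$, with a neighbour $\alpha'$ of the same length. Let $\gamma\notin\Psi'$ be a root of level one such that $J=\Psi'\cup\{\gamma\}$ is a lower set and $\langle\gamma,\alpha^\vee\rangle=1$. Suppose that $\delta=\gamma-\alpha-\alpha'$ is a root with $\langle\alpha+\alpha',\delta^\vee\rangle<0$. We claim that $J$ is good.

Let $\varpi$ be the weight of $z_0$, and let $x\in V$ have weight $\varpi-\gamma$, so that $x/z_0$ is the coordinate of $e_\gamma$ on $N$. Take $W=V^{U'}\oplus\CC x$. Then $\widehat Y=\hX'\times\mathbb A^1$, and (a) and (b) hold. The subgroup $\operatorname{SL}_2$ of $\alpha$ fixes $x$. So (a) also holds with $s_\alpha z_0$ in place of $z_0$, and the general fibre of $\widehat D\to\widehat E$ is irreducible.

The forms $e_\rho x$, for $\rho$ a root of $U'$, lie in $V^{U'}$. Outside their common zero set in $\hX'$, the function $x$ is non-constant on the fibres of $\hX\to\hX'$, so it takes every value there. This zero set is stable under $B\cap G'$. The form $e_\delta x$ is non-zero of weight $\varpi-\alpha-\alpha'$, so it does not vanish at $y$. Now \eqref{E:codim3}, applied to $X'$, gives (c).
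\end{example}

Consider next the variety of isotropic $k$-planes in $\CC^{2k+m}$. We take $m\ge3$ in the orthogonal case and $m\ge2$ in the symplectic case. The roots of level one are indexed by pairs $(j,c)$ with $1\le j\le k$ and $1\le c\le m$, and $\alpha=(1,1)$. They increase with $j$ and with $c$, except that in type $D$ the two middle columns are incomparable. The roots of level two are
\[
\{j,j'\}=(j,c)+(j',m+1-c),
\]
where $j\ne j'$ in the orthogonal case. Let $J^a$ be the set of roots involving only the first $a$ rows. It is of the form $\Psi'$, with $X'$ the variety of isotropic $a$-planes in $\CC^{2a+m}$. An \emph{$a\times\lambda$ rectangle} is a lower set of roots of level one consisting of $a$ equal rows of length $\lambda$.

\begin{example}[Rectangles]\label{E:rect}
An $a\times\lambda$ rectangle is good if $\lambda\le m-2$ in the orthogonal case, and if $\lambda\le m$ in the symplectic case.

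For $\lambda\le m/2$ it is the set $\Psi'$ of a subdiagram of type $A$. Let $\lambda>m/2$. By Example~\ref{E:std} we may assume that $k=a$. Let $K$ be the $B$-stable isotropic subspace of dimension $a+m-\lambda$. Take for $f$ the cone over the map $U\mapsto U\bmod K\in\Gr(a,a+\lambda)$. The affine coordinates on this Grassmannian are the coordinates on $N$ indexed by the rectangle, so (a) and (b) hold.

Fix a lift $\tilde U$ of a point $\bar U\in\Gr(a,a+\lambda)$. The other lifts are the graphs of maps $\varphi\colon\tilde U\to K$, and isotropy reads
\[
\langle u,u'\rangle+\langle\varphi u,u'\rangle+\langle u,\varphi u'\rangle=0 .
\]
So the fibres are affine spaces, and they are non-empty exactly when $\tilde U\cap K^\perp$ is isotropic. In the orthogonal case, an empty fibre requires $\bar U\cap(K^\perp/K)\neq0$, a condition of codimension $m-\lambda+1\ge3$. In the symplectic case this intersection must have dimension at least two, a condition of codimension $2(m-\lambda+2)\ge4$. This gives (c).
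\end{example}

\subsection{The extremal sets}

\begin{proposition}\label{P:classical}
Let $H$ be extremal and $J=\Psi\setminus H$.
\begin{enumerate}
\item On an ordinary or Lagrangian Grassmannian, $J=\Psi'$ for a subdiagram.
\item On a spinor variety, $J$ is as in Example \ref{E:std} or Example \ref{E:cone}.
\item On the other isotropic Grassmannians, $J$ is some $J^a$ or a rectangle as in Example \ref{E:rect}.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ell(J)=\iota_X-\iota(H)=2+t(J)+\inv(H)$. Extremality says that no complement $J'$ of an admissible set has $\ell(J')\le\ell(J)$ and $|J'|>|J|$.

(1) In type $A$, the set $J$ is a Young diagram, and the smallest rectangle containing it has the same $\ell$. In the Lagrangian case, write the roots as $\ep_j+\ep_{j'}$ with $\alpha=2\ep_1$. The tangent roots are the $\ep_1+\ep_j$ with $j\geq 2$. If $a$ is the largest index occurring in $J$, then $J$ lies in the set $\{j,j'\le a\}$, which has the same $\ell$.

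(2) Here $\alpha=\ep_1+\ep_2$, and the tangent roots are $\ep_1+\ep_j$ and $\ep_2+\ep_j$ for $j\ge3$. Let $a$ and $b$ be the largest indices with $\ep_1+\ep_a\in J$ and $\ep_2+\ep_b\in J$, where $b=2$ if there is none. Then $\ell(J)=a+b-2$. By extremality, $J$ consists of all roots with indices at most $b$, together with the $\ep_1+\ep_j$ for $j\le a$.

If $b=2$ or $a=b$, then $J$ comes from a subdiagram. If $b\ge3$ and $a\ge b+2$, replacing $(a,b)$ by $(a-1,b+1)$ adds $b-2$ elements, which is impossible. If $b\geq3$ and $a=b+1$, Example~\ref{E:cone} applies with $\delta=\ep_{b+1}-\ep_3$.

(3) Let $a$ be the number of rows meeting $J$, let $\lambda$ be the length of the first row, and let $c\le a$ be the number of full rows.

\emph{Orthogonal case.} The tangent roots are $(2,1),\dots,(k,1)$ and $(1,2),\dots,(1,m-1)$. Only the pairs $((j,m),\{1,j\})$ with $j\ge2$ can be counted by $\inv$. Thus a rectangle with $\lambda<m$ has $\ell=a+\lambda$, while
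\[
\ell(J^a)=a+m-1,\qquad |J^a|=am+\tbinom a2 .
\]
Let $b$ be the largest index with $\{1,b\}\in J$, or $b=1$ if there is none. The roots of level two in $J$ have indices at most $b$.

If $\lambda=m$, then $\ell(J)=a+m-1+\max(b-c,0)\ge\ell(J^{a'})$, where $a'=\max(a,b)$. Since $J\subset J^{a'}$, the two sets are equal.

If $\lambda<m$, then $\ell(J)=a+\lambda'$ with $\lambda'=\lambda+b-1$. Since $(1,m)\in H$ and $\{1,b\}=(1,m)+(b,1)$, admissibility gives $b\le a$. Also $|J|\le a\lambda+\binom b2$. If $\lambda'\ge m-1$, then $J^a$ contradicts extremality. So $\lambda'\le m-2$. If $b>1$, the $a\times\lambda'$ rectangle is larger than $J$, because $a(b-1)>\binom b2$. Hence $b=1$, and $J$ is a rectangle.

\emph{Symplectic case.} Now $(1,m)$ and $\{1,1\}$ are also tangent, and the pair with $j=1$ can also be counted by $\inv$. Rectangles have $\ell=a+\lambda$ for all $\lambda\le m$, while
\[
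\ell(J^a)=a+m+1,\qquad |J^a|=am+\tbinom{a+1}2 .
\]
If $J$ has no root of level two, it lies in a rectangle with the same $\ell$, so it is that rectangle. Otherwise define $b\ge1$ as before. For $\lambda=m$, the previous argument gives $J=J^{a'}$. For $\lambda<m$ we have $b\le a$, $|J|\le a\lambda+\binom{b+1}2$ and $\ell(J)=a+\lambda'$ with $\lambda'=\lambda+b+1$. Extremality is then contradicted by the $a\times\lambda'$ rectangle if $\lambda'\le m$, and by $J^a$ if $\lambda'>m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} for classical groups]
Up to isomorphism, Proposition~\ref{P:classical} covers every such $X$, and shows that $\Psi\setminus H$ is good for every extremal $H$. Apply \eqref{E:deg}, Lemma~\ref{L:good} and Corollary~\ref{C:persist}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:irr}(2)]
Comparing sizes in Proposition~\ref{P:classical}, the extremal $J$ with this $\ell$ are the $2\times(\ell-2)$ rectangles. So $\F_H$ is induced by $U\mapsto U\bmod K$, where $K$ has codimension $\ell$. This map is undefined in codimension $\ell-1$ if $K$ is not isotropic, and in codimension $\ell-2$ if it is. In the second case $\ell\geq5$, so the codimension is always at least three.

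Given $\F$, choose an arc $\omega_t$ with $\omega_0=\omega_H$, lying in the orbit of $\F$ for $t\neq0$. By Lemmas~\ref{L:persist} and~\ref{L:good}, the algebras $S_t\subset R$ of first integrals form a flat family. Here $S_0$ is the coordinate ring of $\Gr(2,\ell)$, so every $S_t$ is generated in degree one. Since the polarized Grassmannian is rigid, the family is trivial near $t=0$. We obtain an arc in the scheme $\mathcal H$ of graded homomorphisms $S_0\to R$.

The tangent space of $\mathcal H$ at the inclusion embeds in the space of sections of $\mathcal Hom(\mathcal U,\CC^\ell)/\mathfrak{sl}(\mathcal U)$ over the domain of the map, where $\mathcal U$ is the tautological bundle. By Bott's theorem $\mathfrak{sl}(\mathcal U)$ is acyclic on $X$. Because of the bound on the codimension, this space of sections is $\Hom(\CC^s,\CC^\ell)$. So the morphism $\Hom(\CC^s,\CC^\ell)\to\mathcal H$ is surjective on tangent spaces, and its image contains a neighbourhood of the inclusion. Hence $\F$ is induced by a linear map.

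Conversely, a linear map inducing a dominant map to $\Gr(2,\ell)$ gives a point of $\mathcal P(2\ell-4,\ell)$, and this set equals $\Fol(X,2\ell-4,\ell)$.
\end{proof}

\section{Foliations on exceptional adjoint varieties}\label{S:adj}

Let $\theta$ be the highest root and $\kappa$ the Killing form, by which we identify $V$ with $\g$. Then $\hX\setminus0$ is the minimal nilpotent orbit, $\hat o=e_{-\theta}$ and $z_0=e_\theta$. The contact form $\vartheta\in A^1_1$ is given by $\vartheta_x([v,x])=\kappa(v,x)$, and $d\vartheta$ is symplectic. For $h,v\in\g$ we have $dh_x([v,x])=\kappa([h,v],x)$. We number simple roots as in Bourbaki.

The root $\alpha$ is a long end node. Let $T$ be the set of tangent roots and $p=|T|$. The only root of level two is $\theta$. Sorting the roots of level one by their pairing with $\alpha^\vee$ gives
\[
\Psi=\{\alpha\}\sqcup T\sqcup(\theta-T)\sqcup\{\theta-\alpha\}\sqcup\{\theta\},\qquad \dim\hX=2p+4 .
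\]
Let $H\neq\emptyset,\Psi$ be admissible. Then $H^+=H\cup\{\theta\}$ is an ideal, and $\iota(H^+)=|H\cap T|$. If $\theta\notin H$, then $\iota(H)=\iota(H^+)-1$. In that case $H$ contains no pair $\gamma,\theta-\gamma$, so $|H|\le p+1$.

\subsection{Proof of Theorem \ref{T:table}}
Removing a minimal root from an ideal lowers its index by at most one, so $r_X(i)$ is attained by an ideal. For $G_2$ we have $p=1$, and the only extremal set is $\Psi\setminus\{\alpha\}$. Assume that $G\neq G_2$.

Call $\gamma,\gamma'\in T$ \emph{related} if $\gamma\le\theta-\gamma'$. For an upper subset $I\subset T$, let $\nu(I)$ be the number of roots related to some element of $I$. Let $\nu(i)$ be the minimum of $\nu(I)$ over $|I|=i$. The ideal generated by $I$ has $|I|+\nu(I)+2$ elements, so
\[
r_X(i)=i+\nu(i)+2 .
\]
The relation is symmetric, and the roots related to no element of $I$ form an upper set. Therefore
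\begin{equation}\label{E:sym}
\nu(i)\le p-c\iff\nu(c)\le p-i .
\end{equation}

\emph{Type $F_4$.} Write $\alpha_2=2\ep_1$, $\alpha_3=\ep_2-\ep_1$ and $\alpha_4=\ep_3-\ep_2$. Then $\theta=2(\alpha+\ep_1+\ep_2+\ep_3)$, and $T$ consists of the six roots $[ab]=\alpha+\ep_a+\ep_b$. The roots $[ab]$ and $[cd]$ are related exactly when $3$ occurs at most twice among $a,b,c,d$. So $\nu=3,5,5,6,6,6$.

In types $E$, the number $\nu(I)$ counts the roots of $T$ orthogonal to some element of $I$. Indeed, if $\gamma\perp\gamma'$, then $\theta-\gamma'-\gamma$ is a root containing $\alpha'$, hence positive. Conversely, a chain from $I$ to $\theta-\gamma'$ leaves $T$ at some $\gamma\in I$. It then stays in $\theta-T$, where each step is a simple reflection preserving $T$. The roots of $T$ orthogonal to $\gamma'$ are those having pairing $1$ with $\theta-\gamma'$. At each step, either the current root of $I$ keeps pairing $1$ with the root on the chain, or its reflection does and is larger. So some element of $I$ is orthogonal to $\gamma'$.

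\emph{Type $E_6$.} The set $T$ is a $3\times3$ grid. Two roots are orthogonal when they share neither a row nor a column. So $\nu(1),\nu(2),\nu(3)=4,6,6$. The minimizing sets lie in the last row or the last column, which consist of the roots containing $\alpha_1$ or $\alpha_6$.

\emph{Type $E_7$.} The set $T$ consists of the $15$ pairs in $\{1,\dots,6\}$, and orthogonal means disjoint. The five pairs containing $6$ are the roots containing $\alpha_7$. They give the values $6,9,10,10,10$ for $i\le5$. Any other upper set contains $45,46,56$ and has $\nu\ge12$.

\emph{Type $E_8$.} The set $T$ is the set of $27$ lines on a cubic surface, and orthogonal means intersecting. Descending from the highest element, one subtracts $\alpha_1,\alpha_3,\alpha_4$ and then $\alpha_2$ or $\alpha_5$. So an upper set with at most five elements consists of skew lines. So does the upper set of the six roots in which $\alpha_2$ has coefficient $2$. Contracting $i=1,\dots,6$ skew lines leaves a surface with $16$, $10$, $6$, $3$, at most $1$, and $0$ lines. Hence $\nu(1),\dots,\nu(6)=10,15,18,20,21,21$.

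In each type, the remaining values follow from \eqref{E:sym}. \qed

\subsection{Forms of weight one along the leaves}
We use the following consequence of Frobenius splitting. Let $\Sigma\subset X$ be a union of Schubert varieties, and let $\mathcal Z\subset X\times X$ be the closure of a $G$-orbit. Then $(\Sigma\times X)\cap\mathcal Z$ is reduced, and every section of $\OO(1,1)$ on $(\Sigma\times X)\cup\mathcal Z$ extends to $X\times X$. Indeed, these subvarieties are simultaneously compatibly split \cite[Theorem 2.3.10]{BK}, and one applies \cite[\S\S1.2 and 1.6]{BK}.

Let $E=d\g\oplus\CC\vartheta\subset A^1_1$.

\begin{proposition}\label{P:forms}
Let $G\neq G_2$, and let $H$ be an ideal generated by long tangent roots. Then $E\to M_1(\omega_H)$ is surjective.
\end{proposition}

\begin{proof}
Write the generators as $\alpha+\beta$, where each $\beta$ is a long positive root of level zero. Let $\Sigma_\beta\subset X$ be the closure of $B\cdot[e_\beta]$, put $\Sigma=\bigcup\Sigma_\beta$, and let $\mathfrak a\subset\g$ be the span of $\Sigma$. A root of $\Psi$ lies above $\beta$ exactly when it lies above $\alpha+\beta$. So $\mathfrak a\cap\mathfrak n=\mathfrak h$, and the vector fields in $\mathfrak a$ span $\hF_H$ on $\{z_0\ne0\}$.

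The roots of level zero form an irreducible system, so its long roots are conjugate. Hence all the pairs $([e_\beta],o)$ lie in one $G$-orbit. Let $\mathcal Z$ be its closure. It consists of commuting pairs. The first projection $\mathcal Z\to X$ is a fibre bundle with irreducible fibre. So $(\Sigma_\beta\times X)\cap\mathcal Z$ is irreducible. It contains $([e_\beta],o)$, so the pairs $(v,x)$ with $z_0(x)\neq0$ are dense in it.

Let $\eta\in M_1(\omega_H)$. For $v\in\mathfrak a$ the function $\eta(v)$ has weight one, so $b(v,x)=\eta(v)(x)$ is a bilinear form on $\mathfrak a\times\g$. If $[v,x]=0$ and $z_0(x)\ne0$, then the vector field $v$ vanishes at a regular point of $\hF_H$, and $b(v,x)=0$. By density, $b$ vanishes on $(\Sigma\times X)\cap\mathcal Z$. Glue $b$ to the zero section on $\mathcal Z$ and extend. We obtain a bilinear form $\kappa(v,Ax)$ on $\g\times\g$, with $A\in\operatorname{End}\g$, which extends $b$ and vanishes on $\mathcal Z$.

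The fibre of $\mathcal Z$ over $o$ spans the $P$-module generated by $e_\beta$, which is the centralizer of $\hat o$. The orthogonal of this centralizer is $[\g,\hat o]$. By homogeneity, $Ax\in[\g,x]$ for all $x\in\hX$, so $A$ is a linear vector field tangent to $\hX$. Since $H^0(X,T_X)=\g$ \cite{Dem}, we have $A=-\operatorname{ad}h+s$ with $h\in\g$ and $s\in\CC$. Then $\eta$ is the restriction of $dh+s\vartheta$.
\end{proof}

Let $K(\omega)$ be the kernel of $E\to M_1(\omega)$.

\begin{lemma}\label{L:K}
Let $H$ be extremal. Suppose that $G$ is of type $E$, or that $G=F_4$ and $\iota(H)=1$. Then $H^+$ is extremal, $E\to M_1(\omega_H)$ is surjective, and both $W(\omega_{H^+})$ and $K(\omega_H)$ have full rank.
\end{lemma}

\begin{proof}
Since $r_X$ is strictly increasing, $H^+$ is extremal. It is therefore generated by its tangent roots. For $F_4$, Theorem~\ref{T:table} gives $H=H^+$, and the generator $[33]$ is long. So Proposition~\ref{P:forms} applies to $H^+$ in all cases.

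The elements $e_\theta$ and $e_{\theta-\gamma}$, for $\gamma\in\Psi\setminus H^+$, commute with $e_\delta$ for every $\delta\in H^+$, because $\delta\not\le\gamma$. They are thus first integrals of $\hF_{H^+}$, and their differentials span the conormal space at $\hat o$. This settles the case $\theta\in H$.

Let $\theta\notin H$. Then $\hF_H=\hF_{H^+}\cap\ker\vartheta$, as one checks at $\hat o$. So $K(\omega_H)$ has full rank. Let $X^\circ$ be the open set on which $\vartheta(e_\gamma)\neq0$ for some $\gamma\in H^+$. Since $\theta-\alpha-\alpha'\in H^+$, it contains $y$. By \eqref{E:codim3} its complement has codimension at least three, and so $H^1(X^\circ,\OO)=0$. On $X^\circ$ we have the locally split sequence
\[
0\longrightarrow\OO\xrightarrow{\ \vartheta\ }T^\vee_{\F_{H^+}}(1)\longrightarrow T^\vee_{\F_H}(1)\longrightarrow0 .
\]
Hence $M_1(\omega_{H^+})\to M_1(\omega_H)$ is surjective.
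\end{proof}

\subsection{Linearity}
We now prove the first assertion of Theorem~\ref{T:main}. Let $\F$ be extremal of index $i$ and rank $r$, and let $\F_H$ be as in \eqref{E:deg}. After translating by $G$, we may assume that $[\omega]$ is as close to $[\omega_H]$ as we wish. Put $J=\Psi\setminus H$.

Call $i$ \emph{critical} if $r\le p+2$ and $r_X(i+1)=r+1$. By Theorem~\ref{T:table}, the critical indices are $2$ for $E_6$, $3$ and $4$ for $E_7$, and $5$ for $E_8$. If $i$ is not critical, then $\theta\in H$.

\emph{Case 1: $G=G_2$, or $G=F_4$ and $i\ge2$.} We show that $J$ is good, so that Corollary~\ref{C:persist} applies. For $G_2$ we have $J=\{\alpha\}$. For $F_4$ and $i=6,5,3$, the set $J$ comes from the subdiagram of type $A_1$, $A_2$, $B_3$ respectively. For $i=4$ it is the $1\times3$ rectangle on the five-dimensional quadric of the subdiagram $B_3$. For $i=2$ it is obtained by adding $[13]$ to the set $\Psi'$ of $B_3$, and Example~\ref{E:cone} applies with $\delta=\ep_3-\ep_1$.

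In the remaining cases, Lemmas~\ref{L:persist} and~\ref{L:K} show that the spaces $K(\omega)$ form a vector bundle near $[\omega_H]$, with fibres of full rank.

\emph{Case 2: $r>p+2$.} If some form $\vartheta-dh$ vanished on $\hF$, the leaves of $\hF$ would be isotropic for $d\vartheta$. Their dimension would then be at most $p+2$. So $K(\omega)=dW(\omega)$, and $\F$ is linear.

\emph{Case 3: $r\le p+2$ and $i$ is not critical.} Let $K'\subset K(\omega_H)$ be the span of the forms that vanish at some point of $\{z_0\neq0\}$. It is $B$-stable. We claim that $K'=K(\omega_H)$.

Let $\gamma\in J$, and let $\delta\ge\gamma$ be maximal in $J$. Then $\delta\neq\alpha$, since $|J|>1$. Also $\delta\notin T$, since otherwise $H\cup\{\delta\}$ would be an ideal of index $i+1$. So $\delta\in\theta-T$, and $\rho=\theta-\delta-\alpha$ is a positive root of level zero. If $\ep\in H$ and $\ep+\rho$ is a root, then $\ep+\rho\le\theta-\alpha$, that is, $\ep\le\delta$. This is impossible, so $e_\rho\in W(\omega_H)$.

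The form $de_\rho$ vanishes at $\hat o$, so it lies in $K'$. Since $\rho\le\theta-\gamma\le\theta$, the forms $de_{\theta-\gamma}$ and $de_\theta$ lie in $K'$ too. Thus $K'$ spans the conormal space at $\hat o$. It also contains the forms of $K(\omega_H)$ vanishing there, which proves the claim.

Consequently, a hyperplane of $K(\omega_H)$ cannot contain the kernel of evaluation at every point of $\{z_0\neq0\}$. So every hyperplane has full rank. The space of hyperplanes is compact, so the same holds for $K(\omega)$. Since $dW(\omega)=K(\omega)\cap d\g$ contains a hyperplane of $K(\omega)$, the foliation $\F$ is linear.

\emph{Case 4: $i$ is critical and $G$ is $E_6$ or $E_7$.} The extremal ideal $H^+$ has index at most $3$ for $E_6$, and at most $5$ for $E_7$. By the proof of Theorem~\ref{T:table}, all its roots contain a common simple root whose coefficient in $\theta$ is one. The corresponding fundamental coweight $h$ satisfies $[h,e_\gamma]=e_\gamma$ for $\gamma\in H^+$. So $dh=\vartheta$ along $\hF_{H^+}$. By Lemma~\ref{L:K}, the map $\g\to M_1(\omega_H)$ is surjective and $W(\omega_H)$ has full rank. Corollary~\ref{C:persist} applies. \qed

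\medskip
For $E_8$ and $i=5$ we still know that $K(\omega)$ has full rank. So $\hF$ is defined by differentials of linear forms and at most one form $\vartheta-dh$.

\begin{proof}[Proof of Corollary \ref{C:irr}(1)]
By Theorem~\ref{T:table} these foliations are extremal, hence linear. So each is defined by a non-zero form $i_{\mathbf e}(df_0\wedge\dots\wedge df_q)$ with $f_j\in V$. Every such form lies in $\mathcal P(q,q+1)=\Fol(X,q,q+1)$. This space is therefore the image of an open subset of $\Gr(q+1,V)$.
\end{proof}

\subsection{A non-linear Legendrian foliation}
We complete the proof of Theorem~\ref{T:main}. Let $G=E_8$, so that $\alpha=\alpha_8$ and $\theta=(2,3,4,6,5,4,3,2)$. Let $H$ be the set of roots of level one in which $\alpha_2$ has coefficient at least $2$. No sum of two such roots is a root, so $H$ is admissible. It contains exactly one root of each pair $\gamma,\theta-\gamma$, and it contains six tangent roots. So $|H|=28$ and $\iota(H)=5$. Thus $\F_H$ is extremal. It is tangent to the contact distribution, of rank $56$, so it is Legendrian.

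Suppose that $f/g$ is a non-constant first integral of $\F_H$, with $f,g\in\g$. Along $\hF_H$ we have $df/f=dg/g$. The divisors of $f$ and $g$ are distinct and prime, so this form is regular of weight zero. It vanishes by \eqref{E:noforms}. By the exact sequence in the proof of Lemma~\ref{L:K}, we have $df=s\vartheta$ along $\hF_{H^+}$ for a constant $s$. That is, $[f,e_\gamma]=se_\gamma$ for all $\gamma\in H^+$.

The Cartan component $h$ of $f$ therefore satisfies $\gamma(h)=s$ on $H^+$. The root $\gamma_0=(1,2,3,4,3,2,1,1)$ lies in $H^+$, and a chain from $\gamma_0$ to $\theta$ uses every simple root. So $h=0$ and $s=0$. Hence $f/g$ is a first integral of $\F_{H^+}$, which has rank $29$. It follows that $\F_H$ is not linear. \qed

\subsection{Proof of Theorem \ref{T:small}}
The hypothesis is $r\le r_X(1)-2=\nu(1)+1$. The foliation $\F$ is optimal, so it degenerates to some $\F_H$ of index zero. Then $\theta\in H$, since otherwise $H^+$ would have index one. So $H$ has no tangent root, and $H=\{\theta\}\cup(\theta-A)$ for a lower subset $A$ of $\{\alpha\}\cup T$ with $|A\cap T|<\nu(1)$.

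No $\gamma\in A$ is orthogonal to $\alpha+\alpha'$. Otherwise $\gamma+\alpha'$ would be a root in $\theta-T$. At least $\nu(1)$ tangent roots lie below such a root, and they would all lie below $\gamma$.

So every $\gamma\in A$ has positive pairing with $\alpha+\alpha'$. It follows that the vector fields $e_\delta$, for $\delta\in H$, are independent at $y=[e_{\alpha+\alpha'-\theta}]$. By \eqref{E:codim3}, outside codimension three $\F_H$ is regular with trivial tangent bundle.

Consider general linear sections $X=X_n\supset\dots\supset X_2$. They satisfy $H^1(X_j,\OO(k))=0$ for all $k$. In particular, the trivial bundle on $X_2$ is rigid. After translating $\F$ close to $\F_H$, we find that $T_\F|_{X_2}$ is trivial for a general $X_2$.

The sheaves $\mathcal T_j=T_\F|_{X_j}$ are reflexive, so $H^1(\mathcal T_j(k))=0$ for $k\ll0$. The restriction sequences give $H^1(\mathcal T_j(k))=0$ for all $k$, by induction on $j$. Hence the trivializing sections on $X_2$ lift to $X$. The resulting map $\OO_X^{\oplus r}\to T_\F$ is injective, between reflexive sheaves with the same determinant, so it is an isomorphism. \qed

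\end{document}
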